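# Antipodal pairs in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for all large $n$ the maximum number of antipodal pairs among $n$ points in $\mathbb R^3$ is exactly $\lfloor 3n^2/8\rfloor+4$, and we determine the extremal sets. The maximum number of strictly antipodal pairs is $n^2/3+O(n)$. The method also gives sharp asymptotic bounds for unit distances in three-dimensional normed spaces and for convexly independent midpoints in $\mathbb R^3$. In high dimensions we disprove, by an exponential factor, the conjecture that $\mathbb R^d$ contains at most $2^{d-k}$ pairwise antipodal $k$-simplices. Finally, we determine the asymptotic maximum number of double-normal pairs in every dimension $d\ge3$.

## 1. Introduction

Two points $p,q$ of a finite set $X\subset\mathbb R^d$ are *antipodal* if there is a linear functional $f$, called a *witness*, with $f(p)>f(q)$ and $f(p)\ge f(x)\ge f(q)$ for all $x\in X$. They are *strictly antipodal* if the inequalities can be made strict for all $x\ne p,q$. They form a *(strict) double-normal pair* if $f=\langle p-q,\cdot\rangle$ has the respective property.

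Let $a_d(n)$, $sa_d(n)$, $N_d(n)$ and $N'_d(n)$ be the maximum numbers of antipodal, strictly antipodal, double-normal and strict double-normal pairs among $n$ points in $\mathbb R^d$.

### Antipodal pairs in three dimensions

Pach and Swanepoel [16] determined $N_3(n)$ asymptotically and noted that the corresponding problems for antipodal pairs are open already in $\mathbb R^3$. The best known bounds were
$$\Big\lfloor \frac{3n^2}{8}\Big\rfloor+4\le a_3(n)\le \frac{2n^2}{5}+o(n^2),\qquad \Big\lfloor\frac{n^2+n-2}{3}\Big\rfloor\le sa_3(n)\le\frac{2n^2}{5}.$$

For $a_3$, the lower bound (for $n\ge8$) is due to Makai and Martini [11]. The upper bound is due to Makai, Martini, Nguyên, Soltan and Talata [13]; see also [2, Theorem 4]. For $sa_3$, the lower bound is due to Csikós, Kiss, Swanepoel and de Wet [2]. The upper bound follows from Turán's theorem and Grünbaum's theorem [9] that at most five points of $\mathbb R^3$ are pairwise strictly antipodal.

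Conjecture II of [13] asserts, for $d=3$, that the first lower bound is exact. Conjecture I asserts that $sa_3(n)=n^2/3+O(n)$. Both are corrected forms of conjectures from [11]. We prove the first statement for large $n$ and the second in full.

**Theorem 1.** For all sufficiently large $n$,
$$a_3(n)=\lfloor 3n^2/8\rfloor+4 .$$
The extremal sets are exactly those that contain the vertices of a parallelepiped and are distributed as evenly as possible on four pairwise disjoint edges of it.

**Theorem 2.** $sa_3(n)=n^2/3+O(n)$.

By the lower bound above, the linear error term in Theorem 2 is necessary.

### Unit distances and midpoints

Let $E_3(n)$ be the maximum number of pairs that can be selected from $n$ points in $\mathbb R^3$ so that their midpoints are distinct and convexly independent. Swanepoel and Valtr [18] proved $\lfloor n^2/3\rfloor\le E_3(n)\le 3n^2/8+O(n^{3/2})$. They also related unit distances in strictly convex norms to strictly antipodal families.

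**Theorem 3.**

1. In any three-dimensional normed space, $n$ points determine at most $3n^2/8+o(n^2)$ unit distances. If the norm is strictly convex, they determine at most $n^2/3+o(n^2)$. The bounds are uniform in the norm, and as uniform bounds they are asymptotically sharp.
2. $E_3(n)=n^2/3+o(n^2)$.

### Antipodal simplices

Call a family of sets $F_1,\dots,F_M$ *antipodal* if for all $i\ne j$ there is a functional $h_{ij}$ that is constant on $F_i$ and on $F_j$, satisfies $h_{ij}(F_i)>h_{ij}(F_j)$, and takes values between these two on all other members. The family is *strictly antipodal* if the other values lie strictly between. We always take $h_{ji}=-h_{ij}$.

Danzer and Grünbaum [3] proved that an antipodal family of points in $\mathbb R^d$ has at most $2^d$ members, with equality only for the vertices of a parallelepiped. Makai and Martini [12], and earlier Bárány and Soltan (see [13, §1]), conjectured that an antipodal family of $k$-simplices has at most $2^{d-k}$ members. This is false.

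**Theorem 4.** For $k\ge1$ and $d\ge4k+2$, there is a strictly antipodal family of $\frac14\left(\frac54\right)^k2^{d-k}$ simplices of dimension $k$ in $\mathbb R^d$.

This exceeds the conjectured bound whenever $k\ge7$.

### Double-normal pairs

Martini and Soltan [14] asked for $N_d(n)$ and $N_d'(n)$. The planar case is solved in [15]. For $d\ge3$ one has $N_d(n)=\frac12(1-1/k(d))n^2+o(n^2)$ for an integer $k(d)$, and similarly for $N'_d(n)$ with an integer $k'(d)\le k(d)$.

Pach and Swanepoel [16] proved $d-O(\log d)\le k'(d)\le k(d)\le d-1$. Kupavskii [10] proved
$$k(d)+\log_2k(d)\le d, \tag{1}$$
together with a lower bound in terms of acute sets. With the acute sets of Gerencsér and Harangi [7], these bounds leave a gap of at most one. We close it.

**Theorem 5.** For every $d\ge3$, $\;k(d)=k'(d)=\max\{k\in\mathbb N: k\le 2^{d-k}\}$.

This answers Kupavskii's question whether $k(d)=k'(d)$, and gives $k(6)=4$ in the first case he left open.

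### Method and tools

For segments in $\mathbb R^3$, the obstructions behind Theorems 1 and 2 were known [2, 12, 13]. The difficulty is to pass from arbitrary finite sets to segments. Taking limits is not enough, because the inequalities involved can degenerate to equalities. Our main new tool, Lemma 6, makes this passage exactly.

Write $K_r(N)$ for the complete $r$-partite graph with parts of size $N$. Besides the results quoted above, we use four standard theorems.

* **Product Ramsey theorem** [8]. Fix $r_1,\dots,r_k$, $m$ and a number of colours. If $A_1,\dots,A_k$ are large enough, every colouring of $\prod_i\binom{A_i}{r_i}$ is constant on $\prod_i\binom{B_i}{r_i}$ for some $m$-element sets $B_i\subset A_i$.
* **Erdős–Stone theorem** [5]. A $K_{r+1}(N)$-free graph on $n$ vertices has at most $\frac12(1-1/r)n^2+o(n^2)$ edges.
* **Stability theorem** [4, 17]. A $K_4(N)$-free graph on $n$ vertices with at least $n^2/3$ edges has a vertex partition into three parts with $o(n^2)$ edges inside the parts.
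* **Fox–Pach theorem** [6]. A $K_2(N)$-free intersection graph of $n$ curves in the plane has $O_N(n)$ edges.

We identify functionals on $\mathbb R^3$ with vectors.

## 2. From points to segments

**Lemma 6.** For every $k$ there is an $N$ with the following property. Let $A_1,\dots,A_k\subset\mathbb R^3$ be disjoint sets of size $N$. For all $i<j$, $a\in A_i$ and $b\in A_j$, let $f_{ab}$ be a nonzero functional that attains its maximum over $A_i$ at $a$. Assume that either every $f_{ab}$ attains its maximum over $A_j$ at $b$, or every $f_{ab}$ attains its minimum over $A_j$ at $b$.

Then there are triples $T_i=\{o_i,p_i,q_i\}\subset A_i$ such that, with $u_i=q_i-p_i$, each pair $i<j$ satisfies (a) or (b).

**(a)** $T_i$ and $T_j$ lie on lines with the same direction.

**(b)** The vectors $u_i,u_j$ are not parallel, and there is a nonzero functional $h_{ij}$ vanishing on both with the following two properties, where $g=f_{p_ip_j}$.

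* **(b1)** $\operatorname{sgn}h_{ij}(x-y)=\operatorname{sgn}g(x-y)$ for all $y\in\{p_i,p_j\}$ and $x\in\{p_i,p_j\}\cup\bigcup_{l\ne i,j}T_l$.
* **(b2)** If $l\in\{i,j\}$ and $g(o_l-p_l)<0$, then $h_{ij}(o_l-p_l)<0$.

*Proof.* **Step 1: homogeneous triples.** Order each $A_i$ arbitrarily. Every $f_{ab}$ is positive on one of $\pm e_1,\pm e_2,\pm e_3$. By the product Ramsey theorem we may pass to large subsets so that, for each $i<j$, one vector $z_{ij}$ satisfies $f_{ab}(z_{ij})>0$ for all $a\in A_i$, $b\in A_j$.

For $a<a'$ in $A_i$ and $b<b'$ in $A_j$, put $\nu=(a'-a)\times(b'-b)$. Apply the product Ramsey theorem finitely many more times. We obtain triples $T_i=\{o_i<p_i<q_i\}$ on which each of the following data depends only on the indices $i,j,l$, and not on the chosen points:

* whether $\nu=0$;
* the signs of $\nu(z_{ij})$ and $\nu(b-a)$;
* the signs of $\nu(x-a)$ and $\nu(x-b)$, for $x\in T_l$ with $l\neq i,j$;
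* the sign of $\nu(a''-a)$ for $a''<a$ in $T_i$, and the sign of $\nu(b''-b)$ for $b''<b$ in $T_j$.

Here signs take values in $\{-1,0,1\}$. Fix $i<j$ and write $z=z_{ij}$. If $\nu$ is always zero, every chord of $T_i$ is parallel to every chord of $T_j$, so (a) holds. Assume from now on that $\nu$ is never zero.

**Step 2: $\nu(z)\ne0$.** The map $f\mapsto(f(a'-a),f(b'-b))$ sends $f_{ab},f_{a'b},f_{ab'},f_{a'b'}$ to four points, one in each closed quadrant of $\mathbb R^2$. The convex hull of such points contains the origin. So some convex combination $f$ of the four functionals vanishes on $a'-a$ and $b'-b$, and is therefore a multiple of $\nu$. Since $f(z)>0$, we get $\nu(z)\ne0$. Let $\sigma$ be the common sign of the numbers $\nu(z)$.

**Step 3: $g$ is a nonnegative combination of four chord normals.** Consider the four functionals
$$\sigma\,u\times v,\qquad u\in\{p_i-o_i,\ q_i-p_i\},\quad v\in\{p_j-o_j,\ q_j-p_j\}. \tag{2}$$
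They are all positive at $z$. Since $g(p_i-o_i)\ge0\ge g(q_i-p_i)$, the functional $g$ vanishes on a convex combination $u^*$ of the two choices of $u$. Similarly, it vanishes on a convex combination $v^*$ of the two choices of $v$.

By bilinearity, $\sigma u^*\times v^*$ is a convex combination of the functionals (2). It is positive at $z$, hence nonzero, so $g$ is a multiple of it. The multiple is positive because $g(z)>0$.

**Step 4: transferring signs.** Put $h_{ij}=\sigma u_i\times u_j$, which is one of the functionals (2). Note that $\nu(a)=\nu(a')$ and $\nu(b)=\nu(b')$, and that every chord in (2) has $p_i$ or $p_j$ as an endpoint. Step 1 therefore shows that all four functionals (2) have the same sign at each vector $x-y$ in (b1). By Step 3, $g$ has that sign too. This proves (b1).

At $o_l-p_l$, for $l\in\{i,j\}$, two of the functionals (2) vanish. The other two, which include $h_{ij}$, have the same sign by Step 1. Together with Step 3 this proves (b2). ∎

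## 3. Large antipodal families in $\mathbb R^3$

The next lemma is known ([2, Theorem 1]; see also [12, 13]). We include a short proof.

**Lemma 7.** An antipodal family of nondegenerate segments in $\mathbb R^3$ has at most four members. If it has four, then either all are parallel, or they form two parallel pairs, of different directions, lying in two distinct parallel planes.

*Proof.* Let the segments be $I_1,\dots,I_k$, with $k\ge4$ and directions $u_i$. Their lines are disjoint, since $h_{ij}$ takes different constant values on the lines of $I_i$ and $I_j$.

Three pairwise nonparallel directions $u_i,u_j,u_l$ are linearly independent. Otherwise $h_{ij},h_{il},h_{jl}$ are multiples of one functional, which takes three distinct constant values on the three segments. The segment with the middle value then violates the definition. Similarly, no three of the segments are parallel and coplanar.

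*Case 1: all segments are parallel.* Project along them. The Danzer–Grünbaum theorem in the plane gives $k\le4$.

*Case 2: $I_1\parallel I_2$, but not all segments are parallel.* Let $\Pi$ be the plane containing $I_1$ and $I_2$. Take any $I_l$ not parallel to them, and put $h=h_{1l}$. Then $h_{2l}$ is a multiple of $h$. So $h(I_2)$ lies between $h(I_1)$ and $h(I_l)$, while $h(I_1)$ lies between $h(I_2)$ and $h(I_l)$. Hence $h(I_1)=h(I_2)$, and $\Pi$ is a level plane of $h$.

The same argument puts every segment of direction $u_1$ in $\Pi$, so there are exactly two of them. Every other direction is parallel to $\Pi$, so the remaining segments are parallel to each other by the observation above. By symmetry there are exactly two of these, and they lie in another level plane of $h$.

*Case 3: no two segments are parallel.* Keep four segments. Any three directions are independent, so we may rescale them to have $u_1+u_2+u_3+u_4=0$. After multiplying by positive numbers, $h_{ij}=\sigma_{ij}\,u_i\times u_j$ with $\sigma_{ij}=\sigma_{ji}=\pm1$.

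Let $m_i$ be the midpoint of $I_i$. For $l\ne i,j$ the functional $h_{ij}$ is not constant on $I_l$, so
$$h_{ij}(m_i)>h_{ij}(m_l)>h_{ij}(m_j). \tag{3}$$

Fix $i$. We have $\sum_{j\ne i}\sigma_{ij}h_{ij}=0$, while all three $h_{ij}$ are positive at $m_i-m_l$ for any $l\neq i$. So the three signs $\sigma_{ij}$ are not all equal. Let $\pi(i)$ be the index $j$ whose sign differs from the other two. Then
$$h_{i\pi(i)}=\sum_{j\ne i,\pi(i)}h_{ij}. \tag{4}$$

The map $\pi$ has no fixed point, so it has a cycle of length 2, 3 or 4.

* Suppose $(1\,2)$ is a cycle. Then (4) gives $h_{13}+h_{14}+h_{23}+h_{24}=0$. But by (3), each summand is positive at $m_1+m_2-m_3-m_4$.
* Suppose $(1\,2\,3)$ is a cycle. Then $\sigma_{12},\sigma_{23},\sigma_{31}\in\{\pm1\}$ are pairwise different, which is impossible.
* Suppose $\pi(i)=i+1$ modulo 4, and put $x_i=h_{i,i+1}$. Then (4) gives $h_{i,i+2}=x_i+x_{i-1}$. By (3), all eight terms of
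$$\sum_{i}x_i(m_{i-1}-m_{i+1})+\sum_i(x_i+x_{i-1})(m_i-m_{i-1})$$
are positive. Collecting the terms containing each $x_i$ shows that the sum is zero.

So Case 3 does not occur. ∎

Call disjoint sets $A_1,\dots,A_k$ *opposed* if for all $i\ne j$, $a\in A_i$ and $b\in A_j$ there is a functional $f_{ab}$ with $f_{ab}(a)>f_{ab}(b)$ and
$$f_{ab}\le f_{ab}(a)\ \text{ on }\bigcup_{l\ne j}A_l,\qquad f_{ab}\ge f_{ab}(b)\ \text{ on }\bigcup_{l\ne i}A_l .$$
The parts of a complete multipartite subgraph of the graph of antipodal pairs are opposed.

**Proposition 8.** There is an absolute constant $N$ such that the following holds in $\mathbb R^3$.

1. There are no five opposed sets of size $N$.
2. If $A_1,\dots,A_4$ are opposed sets of size $N$, then each $A_i$ has three points on a line $L_i$. These lines can be chosen so that either all are parallel, or they form two parallel pairs, of different directions, in two distinct parallel planes.

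*Proof.* Apply Lemma 6 with $k=4$ or $k=5$. We claim that the segments $[p_i,q_i]$ form an antipodal family.

For a pair $i<j$ of type (b), the functional $h_{ij}$ has the required properties by (b1). For a pair of type (a), let $a$ and $b$ be the geometric middle points of the collinear triples $T_i$ and $T_j$. The functional $f_{ab}$ has an extremum over each triple at its middle point, so it is constant on both triples. It therefore has the required properties.

Lemma 7 now excludes $k=5$. For $k=4$ it shows that every segment is parallel to another one. Such a pair is of type (a), so every $T_i$ is collinear. The position of the lines is given by Lemma 7. ∎

In Sections 4 and 5, $N$ denotes this constant.

## 4. Proof of Theorem 1

Two disjoint edges of a parallelepiped lie in opposite facets, and so do the two endpoints of an edge. The balanced complete 4-partite graph on $n$ vertices has $\lfloor 3n^2/8\rfloor$ edges. So the sets described in Theorem 1 have at least $\lfloor 3n^2/8\rfloor+4$ antipodal pairs.

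**Lemma 9.** There is an $m_0$ with the following property. Let $X\subset\mathbb R^3$ have $m\ge m_0$ points, each antipodal to more than $0.74m$ others. Then $X$ has at most $\lfloor3m^2/8\rfloor+4$ antipodal pairs, with equality only for the sets described in Theorem 1.

*Proof.* Since $0.74>2/3$, the graph of antipodal pairs contains $K_4(N)$ when $m$ is large. Proposition 8 gives lines $L_1,\dots,L_4$.

Call a point of $X\cap L_i$ *inner* if it lies between two other points of $X\cap L_i$. A functional that attains its maximum or minimum over $X$ at an inner point of $L_i$ is constant on $L_i$. The middle points $c_1,\dots,c_4$ of the four collinear triples are inner and pairwise antipodal in $X$. In particular, the four lines are disjoint.

**Claim.** A point $q\in X$ outside the four lines is antipodal to inner points of at most two of them.

Suppose first that the lines are parallel. They project to four pairwise antipodal points in the plane, which form a parallelogram. Choose affine coordinates in which the lines are $\{(\alpha,\beta)\}\times\mathbb R$ with $\alpha,\beta\in\{0,1\}$. The witnesses for adjacent corners of the square must be multiples of the coordinates $x$ and $y$. Hence $X\subset[0,1]^2\times\mathbb R$.

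If $q$ is antipodal to an inner point over $(0,0)$, a witness has the form $\alpha x+\beta y$ with $\alpha,\beta\ge0$, not both zero. Its value at $q$ is at least $\alpha+\beta$, so $x_q=1$ or $y_q=1$. Thus $q$ projects to a side of the square that does not contain $(0,0)$. The same holds for each corner. The projection of $q$ lies on at most one side, so the claim follows.

Now suppose that $L_1,L_2$ have direction $u$ and $L_3,L_4$ have a different direction $v$. Take witnesses for $\{c_1,c_2\}$, $\{c_3,c_4\}$ and $\{c_1,c_3\}$. Normalize them to affine functions $x,y,z$ with minimum $0$ and maximum $1$ on $X$, where $x(c_1)=y(c_3)=z(c_1)=0$.

The function $z$ is constant along $u$ and $v$, so it equals $0$ on $L_1\cup L_2$ and $1$ on $L_3\cup L_4$. The function $x$ is constant along $u$. It is not constant along $v$, because it distinguishes $L_1$ from $L_2$. Likewise $y$ is constant along $v$ but not along $u$. So $x,y,z$ are affine coordinates, $X\subset[0,1]^3$, and
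$$L_1=\{x=0,z=0\},\quad L_2=\{x=1,z=0\},\quad L_3=\{y=0,z=1\},\quad L_4=\{y=1,z=1\}.$$

By symmetry it suffices to rule out that $q$ is antipodal to inner points of $L_1$, $L_2$ and $L_3$. Let $s<t$ be the $x$-coordinates of two points of $X\cap L_3$.

The witness for $L_1$ can be written as $f=\alpha x+\beta z$, nonnegative on $X$ and maximal at $q$. Its value on $L_2$ gives $\alpha\ge0$. If $\beta<0$, its values on $X\cap L_3$ give $\alpha>0$, and then $f(q)\ge\alpha$ forces $q\in L_2$. Hence $\beta\ge0$. Now $f(q)\ge\alpha t+\beta$ gives $z_q=1$ if $\alpha=0$, and $x_q\ge t$ if $\alpha>0$.

Symmetrically, the witness for $L_2$ gives $z_q=1$ or $x_q\le s$. Therefore $z_q=1$.

The witness for $L_3$ can be written as $\gamma y+\delta(1-z)$, maximal at $q$. Its value $\gamma y_q$ at $q$ is positive and is at least its value $\gamma$ on $L_4$. So $y_q=1$ and $q\in L_4$, a contradiction. This proves the claim.

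Let $n_i=|X\cap L_i|$, and let $r$ be the number of points of $X$ outside the lines. The point $c_i$ is antipodal to no point of $L_i$, so $n_i<0.26m$. Summing the degrees of the $c_i$ and using the claim gives
$$2.96m<3(m-r)+2r,$$
so $r<0.04m$. Each line has only two non-inner points of $X$. By the claim, a point outside the lines would have degree less than $0.52m+4+0.04m<0.74m$. Hence $r=0$.

On each line, only the two extreme points can be antipodal to each other. So the number of antipodal pairs is at most
$$\sum_{i<j}n_in_j+4\le\lfloor3m^2/8\rfloor+4 .$$

In the case of equality, the $n_i$ differ by at most one and the eight extreme points are pairwise antipodal. By the Danzer–Grünbaum theorem they are the vertices of a parallelepiped. The four segments $\operatorname{conv}(X\cap L_i)$ are edges of it. Indeed, in the parallel case only an edge direction is shared by four pairs of vertices. In the other case the segments form parallel pairs in the facets $z=0$ and $z=1$. ∎

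*Proof of Theorem 1.* We may assume $m_0\ge240$. Define the *surplus* of an $m$-point set as its number of antipodal pairs minus $\lfloor 3m^2/8\rfloor$. Antipodal pairs remain antipodal when other points are deleted. For $m\ge m_0$,
$$\lfloor3m^2/8\rfloor-\lfloor3(m-1)^2/8\rfloor\ge0.74m+1 .$$
So deleting a point of degree at most $0.74m$ raises the surplus by at least one.

Start with $n>m_0+m_0^2$ points and surplus at least $4$. Delete such points for as long as one exists and at least $m_0$ points remain. The size cannot drop below $m_0$, since the surplus would then exceed $m_0^2$. So the process ends at a set to which Lemma 9 applies, and this set has surplus at most $4$. Therefore no point was deleted, and the original set is one of those described. ∎

## 5. Proof of Theorem 2

The lower bound is in [2, 11]. For the upper bound, let $G$ be the graph of strictly antipodal pairs of an $m$-point set $X\subset\mathbb R^3$. Its non-isolated vertices are vertices of $\operatorname{conv}X$, so no three of them are collinear. By Proposition 8, $G$ is $K_4(N)$-free.

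**Lemma 10.** There is an absolute constant $C$ such that every $K_2(N)$-free induced subgraph $G[W]$ has at most $C|W|$ edges.

*Proof.* We may assume that $G[W]$ has no isolated vertices. For $x\in W$, let $\Omega_x\subset S^2$ be the set of unit functionals whose maximum over $X$ is attained only at $x$. These sets are open, connected and pairwise disjoint. Moreover, $\Omega_x$ meets $-\Omega_y$ exactly when $xy$ is an edge.

For each edge $xy$, choose $f_{xy}=-f_{yx}\in\Omega_x\cap(-\Omega_y)$. Draw a spherical polygonal curve $\gamma_x\subset\Omega_x$ through all the points $f_{xy}$. The intersection graph of the $2|W|$ curves $\pm\gamma_x$ is the bipartite double cover of $G[W]$, which is again $K_2(N)$-free. Project stereographically from a point on none of the curves and apply the Fox–Pach theorem. ∎

We show that $G$ has a vertex of degree at most $2m/3+O(1)$. Deleting such vertices one at a time then gives
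$$sa_3(n)\le\sum_{m\le n}\big(2m/3+O(1)\big)=n^2/3+O(n).$$

We may assume that $m$ is large and that all degrees are at least $2m/3$. Take a partition $V_1,V_2,V_3$ of $X$ with the fewest edges inside the parts. By stability there are $o(m^2)$ such edges. Since $G$ has at least $m^2/3$ edges, $|V_i|=m/3+o(m)$, and only $o(m^2)$ pairs from different parts are non-adjacent. Choosing $N$-element subsets at random gives the following.

> $(*)$ Fix $\eta>0$ and let $m$ be large. Any sets of size at least $\eta m$, taken from two or three different parts, contain $N$-element subsets that are completely joined to one another.

Put $\varepsilon=1/(100N)$ and $t=\lceil2N/\varepsilon^3\rceil$. Call a vertex *bad* if it has at least $\varepsilon m$ neighbours in its own part, and *good* otherwise. By the choice of the partition, a bad vertex has at least $\varepsilon m$ neighbours in every part.

There are fewer than $t$ bad vertices. Otherwise fix $t$ of them and choose a random triple in $V_1\times V_2\times V_3$. The expected number of these $t$ vertices adjacent to the whole triple is at least $\varepsilon^3t\ge2N$. So this number is at least $N$ with probability at least $N/t$. Hence some fixed $N$ of the vertices are all adjacent to the whole triple with probability at least $(N/t)/\binom tN$. Their common neighbourhood has linear size in each part, and $(*)$ yields a $K_4(N)$, a contradiction.

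A good vertex is adjacent to all but at most $2\varepsilon m$ vertices outside its own part. So any $2N$ good vertices of one part have at least $m/4$ common neighbours in each other part. By $(*)$, the good vertices of one part therefore span no $K_2(N)$.

Let $V_1$ be the largest part. By Lemma 10, some good vertex of $V_1$ has at most $2C$ good neighbours in $V_1$. Its degree is at most $2m/3+2C+t$. ∎

## 6. Proof of Theorem 3

**Unit distances.** Let $A_1,\dots,A_k$ be the parts of a complete multipartite subgraph of a unit-distance graph. For $a\in A_i$ and $b\in A_j$ with $i\ne j$, choose $f$ of dual norm one with $f(a-b)=1$. Then $f(x-b)\le1$ for $x$ in any part other than $A_j$, and $f(a-x)\le1$ for $x$ in any part other than $A_i$. So the parts are opposed.

By Proposition 8, the graph is $K_5(N)$-free. If the norm is strictly convex, a sphere contains no three collinear points, so the graph is $K_4(N)$-free. The Erdős–Stone theorem gives both upper bounds.

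The first bound is attained in $\ell_\infty^3$ by points on four parallel edges of the unit cube. For the second, take a set $X$ spanning $\mathbb R^3$ with at least $\lfloor n^2/3\rfloor$ strictly antipodal pairs. Their differences are vertices of the symmetric polytope $Q=\operatorname{conv}(X-X)$. For each vertex of $Q$, choose a large Euclidean ball that contains $Q$ and has this vertex on its boundary, and make these choices symmetrically. The intersection of the balls is the unit ball of a strictly convex norm in which all the strictly antipodal pairs have distance one.

*Remark.* Pairs realizing the diameter of a set in any norm are antipodal. Theorem 1 and the cube example therefore show that, for large $n$, the maximum number of diameters over all three-dimensional norms is exactly $\lfloor3n^2/8\rfloor+4$. The planar value $\lfloor n^2/4\rfloor+2$ is due to Brass [1].

**Midpoints.** By the lower bound in [18] and the Erdős–Stone theorem, it suffices to show that the graph of selected pairs contains no $K_4(N)$, where $N$ is given by Lemma 6 for $k=4$. Suppose that it contains one, with parts $A_1,\dots,A_4$. Convex independence survives small perturbations, so we may assume that any three chords from different parts are linearly independent.

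For $a\in A_i$ and $b\in A_j$, choose $f_{ab}$ whose maximum over the selected midpoints is attained only at $(a+b)/2$. Then $f_{ab}(a)>f_{ab}(x)$ for every $x\ne a$ in a part other than $A_j$. Likewise $f_{ab}(b)>f_{ab}(x)$ for every $x\neq b$ in a part other than $A_i$.

Apply Lemma 6. Alternative (a) would give three collinear selected midpoints, so (b) always holds. In this proof only, set $h_{ji}=h_{ij}$. For distinct $i,j,l$, (b1) and (b2) give
$$h_{ij}(p_i-p_l)>0,\qquad h_{ij}(p_i-o_i)>0. \tag{5}$$

Rescale the $u_i$ so that $\sum u_i=0$, and multiply the $h_{ij}$ by positive numbers so that $h_{ij}=\pm u_i\times u_j$. Define a tournament on $\{1,2,3,4\}$ by $i\to j$ if $h_{ij}=u_i\times u_j$. For each $i$,
$$\sum_{j:\,i\to j}h_{ij}=\sum_{j:\,j\to i}h_{ij}. \tag{6}$$

By the second inequality in (5), neither sum is empty. So the out-degrees are $2,2,1,1$. Each vertex of out-degree two has one incoming arc, and only one arc joins these two vertices. Hence there is an arc $j\to i$ where $j$ has out-degree one and $i$ has out-degree two.

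Let $k,l$ be the other two indices. Equation (6) at $i$ and at $j$ gives
$$h_{ik}+h_{il}=h_{ij}=h_{jk}+h_{jl}.$$
By (5), the left side is positive at $p_i-p_j$ and the right side is negative there, a contradiction. ∎

## 7. Proof of Theorem 4

A *$k$-system* of size $M$ in $\mathbb R^D$ consists of points $p_1,\dots,p_M$ and $k$-dimensional linear subspaces $U_1,\dots,U_M$ such that for all $i<j$ some functional $f_{ij}$ satisfies
$$f_{ij}|_{U_i+U_j}=0,\qquad f_{ij}(p_i)=1,\qquad f_{ij}(p_j)=-1,\qquad |f_{ij}(p_l)|\le1\ \text{ for all } l.$$

Small simplices in the flats $p_l+U_l$ need not form an antipodal family, because other points may also attain the values $\pm1$. We show that two extra dimensions suffice to break all such ties, whatever $k$ and $M$ are. The idea of moving points inwards and lifting them at rapidly decreasing scales comes from Gerencsér and Harangi [7]. Here the functionals must in addition keep vanishing on the subspaces.

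**Lemma 11.** A $k$-system of size $M$ in $\mathbb R^D$ yields a strictly antipodal family of $M$ simplices of dimension $k$ in $\mathbb R^{D+2}$.

*Proof.* For small $\varepsilon>0$ and $i<j$, put
$$P_l=\big((1-\varepsilon^{2l})p_l,\ \varepsilon^l,\ l\varepsilon^l\big),\qquad F_{ij}(x,y_1,y_2)=f_{ij}(x)+\varepsilon^{i-1/2}\big((j-\tfrac12)y_1-y_2\big).$$
Fix $i<j$. Then $F_{ij}(P_l)=f_{ij}(p_l)+E_l$, where
$$E_l=-\varepsilon^{2l}f_{ij}(p_l)+(j-l-\tfrac12)\,\varepsilon^{i+l-1/2}.$$
All $E_l$ tend to $0$ with $\varepsilon$. To locate the maximum and minimum of $F_{ij}$, it therefore suffices to consider indices with $f_{ij}(p_l)=\pm1$.

* Let $f_{ij}(p_l)=1$. For $l<i$ the first term of $E_l$ dominates, so $E_l<0$. The number $E_i$ is positive and of order $\varepsilon^{2i-1/2}$. For $l>i$ we have $E_l=O(\varepsilon^{2i+1/2})$. So the maximum is attained only at $P_i$.
* Let $f_{ij}(p_l)=-1$. For $l<j$ both terms of $E_l$ are positive. The number $E_j$ is negative and of order $\varepsilon^{i+j-1/2}$. For $l>j$ we have $E_l=O(\varepsilon^{i+j+1/2})$. So the minimum is attained only at $P_j$.

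Fix an $\varepsilon$ that works for all pairs. Choose a $k$-simplex in each flat $P_l+(U_l\times\{0\})$, sufficiently close to $P_l$. Then $F_{ij}$ is constant on the $i$-th and $j$-th simplices and takes strictly intermediate values on all the others. ∎

**Lemma 12.** There is a $1$-system of size $10$ in $\mathbb R^4$.

*Proof.* Let $(a_0,a_1,a_2,a_3)=(e_1,e_2,-e_1,-e_2)$, with indices modulo 4. Take

* the eight points $a_r\pm e_4$, with direction $a_{r+1}+e_3$;
* the two points $\pm e_3$, with direction $e_4$.

The table gives a functional, written as a vector, for every unordered pair. Here $\sigma,\tau\in\{\pm1\}$.

| Pair | Functional |
|---|---|
| $a_r+e_4,\ \ a_s-e_4$ | $e_4$ |
| $a_r+\tau e_4,\ \ a_{r+1}+\tau e_4$ | $a_r-a_{r+1}+e_3$ |
| $a_r+\tau e_4,\ \ a_{r+2}+\tau e_4$ | $a_r$ |
| $a_r+\tau e_4,\ \ \sigma e_3$ | $a_r+\sigma(a_{r+1}-e_3)$ |
| $e_3,\ \ -e_3$ | $e_3$ |

The vectors $a_r,a_{r+1},e_3,e_4$ are orthonormal and $a_{r+2}=-a_r$. It follows that each functional equals $1$ at the first point of its pair, equals $-1$ at the second, vanishes on both directions, and has absolute value at most $1$ at all ten points. ∎

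The Cartesian product of a $k$-system and a $k'$-system is a $(k+k')$-system: for two distinct points, use the functional of a factor in which they differ. Take $k$ copies of the system in Lemma 12 and $d-4k-2$ copies of the $0$-system $\{\pm1\}\subset\mathbb R$. The product is a $k$-system in $\mathbb R^{d-2}$ of size
$$10^k\,2^{d-4k-2}=\tfrac14\left(\tfrac54\right)^k2^{d-k}.$$
Lemma 11 completes the proof. Strict antipodality survives small translations of the individual simplices, so the family can also be made to span $\mathbb R^d$. ∎

For example, $\mathbb R^{30}$ contains a strictly antipodal family of $10^7$ simplices of dimension $7$, whereas $2^{23}=8\,388\,608$.

## 8. Proof of Theorem 5

The upper bound is Kupavskii's inequality (1). For the lower bound, let $2\le k\le2^m$ and $d=m+k$. We construct $k$ arbitrarily large classes of points such that any two points in different classes form a strict double-normal pair.

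As in [10, 16], each class gets its own coordinate direction. Those constructions place the classes near the points of an acute set. We show that the vertices of a cube suffice: the extra directions remove the right angles, much as the lifting in [7] does.

Choose distinct $v_1,\dots,v_k\in\{\pm1\}^m$. Assign a class $c(r)\in\{1,\dots,k\}$ to each $r=1,\dots,n$ arbitrarily. Put
$$t_1=\frac1{10m},\qquad t_{r+1}=t_r^4,\qquad s_r=t_r^3,\qquad x_r=\big((1-s_r)v_{c(r)},\ t_re_{c(r)}\big)\in\mathbb R^m\times\mathbb R^k .$$
It suffices to prove that
$$\Delta=\langle x_b-x_a,\ x_r-x_a\rangle>0$$
whenever $a,b,r$ are distinct and $c(a)\ne c(b)$.

Each of the first $m$ coordinates contributes to $\Delta$ one of the products
$$(2-s_a-s_b)(2-s_a-s_r),\quad (2-s_a-s_b)(s_r-s_a),\quad (s_b-s_a)(2-s_a-s_r),\quad (s_b-s_a)(s_r-s_a).$$
These occur when $v_{c(a)}$ differs in that coordinate from both $v_{c(b)}$ and $v_{c(r)}$, from $v_{c(b)}$ only, from $v_{c(r)}$ only, or from neither, respectively. Each product is at least $-2s_a$. Also $2ms_a\le t_a^2/5$.

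* If $c(r)\ne c(a)$, the last $k$ coordinates contribute at least $t_a^2$. So $\Delta>0$.
* If $c(r)=c(a)$ and $r>a$, they contribute $t_a(t_a-t_r)\ge t_a^2/2$. Again $\Delta>0$.
* If $c(r)=c(a)$ and $r<a$, they contribute at least $-t_a$. Some coordinate contributes the second product, which is at least $s_r-s_a$. Since $s_a\le t_a\le s_r/(10m)$,
$$\Delta\ge s_r-s_a-2ms_a-t_a\ge s_r-(2m+2)t_a>0 .$$

Hence $k'(d)\ge k$ whenever $2\le k\le2^{d-k}$. ∎

## 9. What remains open

The threshold for $n$ in Theorem 1 comes from Ramsey's theorem and is very large. The formula is conjectured to hold for all $n\ge8$.

For $d\ge4$, we do not settle the conjecture that $a_d(n)=\frac12(1-2^{1-d})n^2+o(n^2)$. It would imply the bound $2^{d-1}$ for antipodal families of segments. Theorem 4 shows that the analogous bound fails for simplices of dimension at least seven, but it leaves simplices of dimensions $1,\dots,6$ open.
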